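# Irregular surfaces with $\chi=1$, $K^2=8$ and three moduli are uniformized by the bidisk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a minimal irregular surface of general type with $\chi=1$ and $K^2=8$ which depends on at least three moduli is isogenous to a product. This classifies the components of dimension at least $3$ of the corresponding moduli spaces. For $p_g=q=2$, the universal cover is the bidisk if and only if there are at least three moduli, and all other surfaces are determined up to finitely many choices by their polarized Albanese variety.

## 0 Introduction

Among minimal surfaces of general type with $\chi=1$, the quotients of the bidisk $\mathbb H\times\mathbb H$ have $K^2=8$. Whether the converse holds was open for a long time, see [CF09]. It does not: Polizzi, Rito and Roulleau [PRR] found two rigid counterexamples with $q=2$, and Szabó [Sz] recently found one with $q=0$.

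An irregular quotient of the bidisk is *isogenous to a product*, that is, it has a finite étale cover which is a product of curves (see the concluding remarks of [PRR]). Such surfaces with $\chi=1$ are classified in [Pol08, CP09] for $q=1$ and in [Pe11] for $q=2$. For $q\ge3$ there are no other surfaces with $\chi=1$ and $K^2=8$ [Be82, HP02, Pi02].

Much less is known about the remaining surfaces. For $p_g=q=2$, the cases $K^2=5,6$ are classified in [DJZ]. The classification for $K^2=8$ in [PRR] assumes that the Albanese map has degree $2$, and [AC] points out the lack of any explicit bound for this degree. We show that the number of moduli controls the universal cover, with no assumption on the Albanese map.

**Main Theorem.** *Let $S$ be a minimal irregular surface of general type with $\chi=1$ and $K^2=8$ whose universal cover is not $\mathbb H\times\mathbb H$. Let $\mathcal M$ be an irreducible component of the moduli space containing $S$. Then:*

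**(I)** *$\dim\mathcal M\le2$;*

**(II)** *if $q=2$, the Albanese map $\alpha$ is surjective, and the map which sends a point of $\mathcal M$ to its Albanese surface, polarized by $\alpha_*K$, has finite fibres.*

Being isogenous to a product is invariant under deformation [Ca00], and every family in [Pe11, Table 1] has dimension at least $3$. We therefore obtain:

- every component of dimension at least $3$ of the moduli space of irregular surfaces with $\chi=1$ and $K^2=8$ appears in the lists quoted above;
- a minimal surface with $p_g=q=2$ and $K^2=8$ is uniformized by the bidisk **if and only if** it has at least three moduli.

We do not classify the components of dimension at most $2$, and we do not treat $q=0$.

The proof studies the four zeros of a holomorphic one-form. Attaching bundles to finite sets and to deformation classes is Reider's method [Re88, Re05]. We also use the Fourier–Mukai resolution of Chen and Hacon [CH06], and the adjoint forms of Collino, Pirola and Zucconi [CoP95, PZ03]. Proposition 2.4 is suggested by the classical spinor description of null curves in $\mathbb C^4$.

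Section 1 concerns pencils and twisted forms. Section 2 relates deformations to the zeros of a form. Section 3 settles the case $q=1$. For $q=2$, Section 4 determines the twisted forms, and Section 5 constructs an involution and finishes the proof.

**Notation and conventions.** We work over $\mathbb C$. Numerical equivalence is denoted by $\equiv$. Numerically trivial line bundles $\eta$ are written additively and identified with unitary local systems, whose cohomology is denoted by $H^i_\eta$. For $\eta\ne0$ put
$$m(\eta)=h^0(\Omega^1\otimes\eta)=h^1(-\eta),\qquad\text{so that}\qquad h^0(K+\eta)=m(\eta)+1 .$$
We write $\alpha\colon S\to A$ for the Albanese map, $V=H^0(\Omega^1_S)$, $\hat A=\mathrm{Pic}^0(S)$, and $\mathcal P$ for the Poincaré bundle. Contraction with $\xi\in H^1(T_S)$ is written as multiplication.

## 1 Pencils and twisted one-forms

**From now on $S$ is minimal of general type, with $\chi=1$, $K^2=8$, $q\in\{1,2\}$, and is not isogenous to a product.** Then $c_2=4$. By [Miy84, Proposition 2.1.1], $S$ contains no smooth rational curve. Hence $K$ is ample and $C^2\ge-KC$ for every irreducible curve $C$.

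Holomorphic one-forms with unitary coefficients are closed. If $a,b$ are two such forms and $a\wedge\bar b$ is exact, integration against $\bar a\wedge b$ gives $a\wedge b=0$. For $0\neq\omega\in H^0(\Omega^1\otimes\eta)$, let $\gamma_\omega\in H^{1,1}(S)$ be the class of $i\omega\wedge\bar\omega$. It is nonzero and isotropic, and $\gamma_\omega\gamma_{\omega'}=0$ if and only if $\omega\wedge\omega'=0$.

**Lemma 1.1.** *Let $f\colon S\to C$ be a fibration of genus $g$, whose multiple fibres have multiplicities $m_i$. Put $\kappa=2g(C)-2+\sum(1-1/m_i)$. Then $m_i\mid g-1$ and $(g-1)\kappa\le1$. Moreover, some fibre has singular support, and $f$ is not isotrivial.*

*Proof.* The divisibility follows from adjunction, so $(g-1)\kappa$ is an integer. If $\kappa>0$, a cover of the orbifold base by a smooth curve $C'$ induces an étale cover $S'\to S$. By [Be82], $\chi(\mathcal O_{S'})\ge(g-1)(g(C')-1)$, with equality only for a fibre bundle. Thus $(g-1)\kappa\le2$, and equality would make $S$ isogenous to a product.

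If all fibres had smooth support, then $4=c_2=(2g-2)\kappa$, which we have just excluded. For an isotrivial fibration with $K^2=8\chi$, all fibres do have smooth support [Se96]. ∎

**Lemma 1.2.** **(a)** *Let $\omega,\omega'$ be twisted forms whose characters lie in one finite cyclic group. If they are linearly independent on the corresponding cover, then $\omega\wedge\omega'\ne0$.*

**(b)** *There are only finitely many $\eta\neq0$ with $m(\eta)>0$, and they are torsion.*

*Proof.* (a) Otherwise the Castelnuovo–de Franchis theorem gives a fibration of the cover over a curve $C'$ of genus at least $2$. It is determined by $\ker\omega$, so the deck group acts on $C'$, with effective quotient $\mathbb Z/N$. We obtain a fibration $S\to C=C'/(\mathbb Z/N)$. The ramification indices of $C'\to C$ divide the multiplicities of the corresponding fibres, so $\kappa\ge2/N$.

If $C$ is rational, then $N$ is the least common multiple of these indices, so $N\mid g-1$. If $C$ is elliptic, there are at least two branch points, so $\kappa\ge1$ and $g\ge3$. Otherwise $\kappa\geq2$. Each case contradicts Lemma 1.1.

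(b) Torsion points are dense in this locus [Si93]. At a torsion point $\eta\ne0$, part (a) shows that $\bar v\colon H^1(-\eta)\to H^2(-\eta)$ is injective for all $0\ne v\in V$. Hence the point is isolated [GL87]. ∎

The next lemma holds on any compact Kähler surface.

**Lemma 1.3.** *Let $\omega\in H^0(\Omega^1\otimes\eta)$ have finite zero scheme $W$, and let $\mathbb U$ be a unitary flat bundle. Then*
$$H^0\big((K+\eta)\otimes\mathbb U\otimes I_W\big)=\omega\wedge H^0(\Omega^1\otimes\mathbb U).$$

*Proof.* By the Koszul sequence, it suffices to show that $\omega\colon H^1(\mathbb U(-\eta))\to H^1(\Omega^1\otimes\mathbb U)$ is injective. Suppose that $\psi$ is holomorphic and $\omega\wedge\bar\psi$ is exact. Then $\omega\wedge\psi=0$. As $W$ is finite, $\psi=\omega\otimes e$ for a holomorphic, hence flat, section $e$. But $\omega\wedge\bar\omega\otimes\bar e$ is exact only if $e=0$. ∎

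By Lemma 1.2, the direct image of $K\otimes\mathcal P$ on $\hat A$ is a line bundle $L^{-1}$. It gives a holomorphic family of sections $\sigma_\chi\in H^0(K+\chi)$, $\chi\in\hat A$, with $\sigma_0\neq0$. Evaluation at $s\in S$ gives a section $\theta_s\in H^0(\hat A,L\otimes\mathcal P_{\alpha(s)})$.

## 2 Deformations and the zeros of a form

### 2.1 The function attached to a deformation

Let $S$ be a very general fibre of a smooth projective family with injective Kodaira–Spencer map, and let $\mathfrak T\subset H^1(T_S)$ be the image of that map. We freely shrink the base and pass to finite covers. All curves and Hodge classes of $S$ then extend over the family.

Let $\omega\in H^0(\Omega^1\otimes\eta)$ have finite zero scheme $W$, necessarily of length $4$. There is an exact sequence
$$0\to\mathcal O(-K-\eta)\to T_S\xrightarrow{\ \omega\ }\eta\otimes I_W\to0.\tag{1}$$
Suppose $\xi\omega=0$ in $H^1(\eta)$. Then the image of $\xi$ in $H^1(\eta\otimes I_W)$ is the coboundary of some $y\in H^0(\eta|_W)$. This $y$ is unique if $\eta\ne0$, and unique up to a constant if $\eta=0$. By Kodaira vanishing, $y$ determines $\xi$. Let $\operatorname{res}$ be the sum of the Grothendieck residues on $H^0((2K+2\eta)|_W)$, see [GH78].

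**Lemma 2.1.** **(a)** *$\operatorname{res}(s)=0$ for $s\in H^0(2K+2\eta)$, and $\operatorname{res}(ys)=0$ for $s\in H^0(2K+\eta)$.*

**(b)** *If $\sigma\in H^0(K)$ and $\xi\sigma=0$, then $y\sigma$ extends to a section of $K+\eta$.*

**(c)** *Up to a nonzero universal constant, $\int\xi\sigma\wedge\xi\sigma'=\operatorname{res}(y^2\sigma\sigma')$ for $\sigma\in H^0(K+\chi)$ and $\sigma'\in H^0(K-\chi)$.*

**(d)** *If $\xi\in\mathfrak T$ and $\omega$ is general in $H^0(\Omega^1\otimes\eta)$, then $y$ is constant in each local ring of $W$. Its values are the derivatives of the critical values of a primitive of $\omega$.*

*Proof.* (a) The first assertion is the residue theorem. The connecting map $H^0(\eta|_W)\to H^2(-K-\eta)$ kills $y$, and it is dual to restriction to $W$.

(b) The coboundary of $y\sigma$ in $H^1((K+\eta)\otimes I_W)$ is $\pm\omega\wedge\xi\sigma$.

(c) Represent $\xi$ by a $(0,1)$-form vanishing near $W$. Write $\omega(\xi)=\bar\partial g$, so that $y=g|_W$. In the Koszul complex $\Lambda^2T\to T\otimes\eta\to2\eta$, the form $\xi\wedge\xi$ maps to $\pm\bar\partial(2g\xi)$, and $2g\xi$ maps to $\bar\partial(g^2)$. Hence $\xi\wedge\xi\in H^2(-K)$ is the image of $\pm y^2$ under the connecting map.

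(d) Deform $(S,\omega)$ in the direction $\xi$, keeping the periods of $\omega$ fixed to first order. Then $y$ is the derivative of a local primitive, modulo its Jacobian ideal. Since the pair is general, the Milnor numbers stay constant. They are at most $4$, so the singularities are simple. The deformation of the primitive is therefore trivial up to an additive constant. ∎

### 2.2 Divisorial zeros

Suppose instead that $\omega\neq0$ vanishes on a maximal divisor $B\ne0$, with residual zero scheme $W$. Then
$$0\to\mathcal O(B-K-\eta)\to T_S\to\eta(-B)\otimes I_W\to0,\qquad\operatorname{length}W=4-KB+B^2.\tag{2}$$
Since $\gamma_\omega B=0$, we have $B^2\le0$. Since $\omega$ is closed, the components of $B$ are invariant under the foliation $\ker\omega$. A component which misses $W$ is thus a smooth leaf with self-intersection $0$.

If $W$ were empty, a power of a primitive of $\omega$ would be a proper function near such a leaf. The foliation would then be a fibration all of whose fibres have smooth support, contradicting Lemma 1.1. By parity, $W$ has length $2$ and $(KB,B^2)$ is $(1,-1)$ or $(2,0)$. In both cases $B$ is reduced and connected.

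**Lemma 2.2.** *If $\dim\mathfrak T\ge3$, $\eta\neq 0$ and $m(-\eta)=0$, then every nonzero $\omega\in H^0(\Omega^1\otimes\eta)$ has finitely many zeros.*

*Proof.* Suppose $B\ne0$. We first show that $K-B$ is nef and big. Its square is positive, and $K+\eta-B$ is effective because $v\wedge\omega\ne0$ for $0\ne v\in V$. If $(K-B)C<0$ for an irreducible $C$, then $k=K(B+C)\le7$. But $BC\ge KC+1$ and $C^2\geq-KC$ give $(B+C)^2\ge k>k^2/8$, contradicting the index theorem.

Thus $H^1(B-K-\eta)=0$. We also have $H^0(\eta)=H^1(\eta)=0$.

*The case $B^2=0$.* By (2), $3\le h^1(T_S)\le h^0(\eta|_B)+2$, so $\eta|_B$ is trivial. The class of $B$ is proportional to $\gamma_\omega$, so $B$ has degree $0$ on its components. Hence $\omega$ has a primitive near $B$ with divisor $2B$. This gives a fibration of genus at most $3$, and $\eta$ and $\omega$ come from its orbifold base. All multiplicities are at most $2$, so the local monodromies of $\eta$ are $\pm1$. The two Hodge numbers of $\eta$ on the base are then equal, contradicting $m(-\eta)=0$.

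*The case $B^2=-1$.* Locally $\omega=d(b^2g)$, where $b$ defines $B$. Thus $W$ is the zero scheme of $2g\,db+b\,dg$. It contains the scheme $\{b=g=0\}$ of length $2$, and so equals it. At a singular point of $B$ we would have $I_W\subset(b)+g\mathfrak m$, which Nakayama's lemma excludes. Hence $B$ is a smooth elliptic curve.

The map $\omega\colon T_S(-\log B)\to\eta(-2B)$ has finitely many zeros, and their number is $c_2(\Omega^1(\log B)(-2B))=0$. Its kernel is $\mathcal O(B-K-\eta)$. Since $B$ extends over the family,
$$\dim\mathfrak T\le h^1(T_S(-\log B))\le h^1(\eta-2B)=h^0(\eta|_{2B})\le2,$$
a contradiction. ∎

### 2.3 Six vector bundles

In this subsection $\dim\mathfrak T\ge3$, the form $\omega$ has finitely many zeros, and

$(*)$ either $q=1$ and $\eta=0$, or $m(\eta)=1$ and $m(-\eta)=0$.

Let $Y$ be the space of all $y$ attached to classes $\xi\in\mathfrak T$ with $\xi\omega=0$. It contains the constants if $\eta=0$, so $\dim Y\ge3$ in both cases.

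The system $|2K+\eta|$ has no base points [Re88]. By Lemma 2.1(a), no nonzero $y$ is supported at a single reduced point. By Lemma 2.1(d), it follows that $W$ consists of four distinct points $w_1,\dots,w_4$. In suitable coordinates $Y=\{\sum y_i=0\}$. In particular:
$$\text{a section of }2K+\eta\text{ which vanishes at one }w_i\text{ vanishes at all four.}\tag{3}$$

Let $0\ne y_{ij}\in Y$ be supported on $\{w_i,w_j\}$, normalized by $y_{ij}+y_{jk}+y_{ki}=0$. The corresponding class $\xi_{ij}$ defines an extension $0\to\mathcal O\to\mathcal U\to\Omega^1\to0$. The form $\omega$ has a lift $\tilde\omega$ to $\mathcal U\otimes\eta$ whose values on $W$ are $y_{ij}$. Put $N_{ij}=(\mathcal U/\tilde\omega)^{\vee\vee}$.

Near $w_k$ we have $\tilde\omega=(g,x_1,x_2)$, where $x_1,x_2$ are coordinates and $g(w_k)=y_{ij}(w_k)$. Hence the image $s_{ij}\in H^0(N_{ij})$ of $1$ vanishes exactly at $w_i$ and $w_j$, and simply. Thus $\det N_{ij}=K+\eta$ and $4c_2(N_{ij})=c_1(N_{ij})^2$. Since $\xi_{ij}v$ maps to zero in $H^1(\mathcal U)$,
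$$s_{ij}\cup\xi_{ij}v=0\quad\text{for all }v\in V.\tag{4}$$

Call the pair $ij$ *ordinary* if $N_{ij}$ is $K$-polystable, and *special* otherwise. For an ordinary pair, $N_{ij}$ is projectively flat and Hermitian [Do85].

**Lemma 2.3.** *For a special pair there are a curve $B=B_{ij}$ and an extension*
$$0\to\mathcal O(K+\eta-B)\to N_{ij}\to\mathcal O(B)\to0,\qquad KB\le4,\quad B^2=KB-2,$$
*in which $s_{ij}$ maps to the equation $s_B$ of $B$. The points $w_i,w_j$ are smooth on $B$, and $(K+\eta-B)|_B=\mathcal O_B(w_i+w_j)$. If $KB=4$, then $K\equiv2B$ and the extension does not split.*

*Proof.* Take a saturated line subsheaf $\mathcal O(K+\eta-B)$ of $K$-degree at least $4$, with quotient $\mathcal O(B)\otimes I$. The section $s_{ij}$ has finitely many zeros, so it does not lie in this subsheaf. Hence $B>0$.

If $I$ has colength $n$, then $B^2=KB-2+n$. Parity and the index theorem force $n=0$. On $B$, the section $s_{ij}$ lies in the subbundle and has zero scheme $\{w_i,w_j\}$. The last assertion follows from the index theorem and the failure of polystability. ∎

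**Proposition 2.4.** *Two complementary pairs cannot both be ordinary.*

*Proof.* Suppose that $12$ and $34$ are ordinary. Then $\mathbb U=N_{12}\otimes N_{34}(-K-\eta)$ is unitary flat. The determinant defines a flat nondegenerate quadratic form $Q$ on it. Since $s_{12}\otimes s_{34}$ vanishes on $W$, Lemma 1.3 gives
$$s_{12}\otimes s_{34}=\omega\wedge\varphi,\qquad\varphi\in H^0(\Omega^1\otimes\mathbb U).$$
Decomposable tensors are isotropic, so the symmetric differential $Q(\varphi)$ vanishes on $\ker\omega$. Thus $Q(\varphi)=\omega\omega'$ with $\omega'\in H^0(\Omega^1(-\eta))$. By $(*)$, we have $Q(\varphi)=c\,\omega^2$ for a constant $c$, which is zero if $\eta\ne0$.

Near a general point, choose coordinates $(x,t)$ with $\omega=dt$, and write $\varphi=d\Phi$ with $\Phi$ valued in $\mathbb C^4$. We claim that the map $[\Phi_x]$ to $\mathbb P^3$ has rank at most one. This is clear if $\Phi$ has rank one.

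Otherwise, note that the scalar products of $\Phi_x$ and $\Phi_t$ are constant. Differentiating them shows that all second derivatives of $\Phi$ are orthogonal to $\Phi_x$ and $\Phi_t$. So $\Phi_x,\Phi_{xx},\Phi_{xt}$ all lie in the two-dimensional space $\langle\Phi_x,\Phi_t\rangle^\perp$. This proves the claim.

Now $[\Phi_x]$ is the Segre image of the two local maps $[s_{12}],[s_{34}]$ to $\mathbb P^1$. Their pullbacks of the Fubini–Study form are global forms on the blow-up of $W$. With $E_i$ the exceptional curves, they represent $K/2-E_1-E_2$ and $K/2-E_3-E_4$. The claim says that their wedge product vanishes, whereas the intersection number of these classes is $2$. ∎

## 3 Surfaces with $q=1$

**Theorem 3.1.** *If $q=1$, then $\dim\mathfrak T\le2$.*

Suppose $\dim\mathfrak T\ge3$. Let $t$ be a flat coordinate on the elliptic curve $A$, and put $\omega=\alpha^*dt$.

### 3.1 The fibres are reduced

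Suppose that $\omega$ has a divisorial part $B\ne0$. By Lemma 1.1 and Arakelov's finiteness theorem [Ar71], the number of moduli is at most the number of singular fibres. By Subsection 2.2 there are at most three of these.

So there are exactly three, over points $t_0,t_1,t_2$, and $(A;t_0,t_1,t_2)$ is very general. The fibres over $t_1,t_2$ have one node each, say $w_1,w_2$. The fibre over $t_0$ is $2B$, with $B$ smooth of genus $2$.

Every first-order deformation of the pointed curve lifts to $S$. Hence the connecting map $H^1(A,\mathcal O(-\sum t_i))\to H^2(B-K)$ of (2) is zero. Dually, every section of $2K-B$ is annihilated by the Kodaira–Spencer classes of the fibres of $\alpha$.

Let $\Psi(t;\chi,\chi')$ be the value of the Kodaira–Spencer class at $t$ on $\sigma_\chi\sigma_{\chi'}/\omega^2$. The $\sigma_\chi$ generically generate the ample part of $\alpha_*K$, whose complement is unitary flat [Fu78]. Since $\alpha$ is not isotrivial, Torelli's theorem gives $\Psi\not\equiv0$.

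In the variable $t$, the function $\Psi$ is a meromorphic section of $\chi+\chi'$. For $i=1,2$ it has at most a simple pole at $t_i$, with residue
$$R_i=\theta_i(\chi)\theta_i(\chi'),$$
where $\theta_i$ is a nonzero multiple of $\theta_{w_i}$.

The space $H^0(K|_B)$ is spanned by a Prym differential $\beta$. Write $\sigma_\chi|_B=\theta_0(\chi)\beta$. After the base change $t-t_0=u^2$ the family is smooth, and $\sigma_\chi=(\theta_0(\chi)\beta+O(u))\wedge du$. The Kodaira–Spencer class in $u$ is odd under the deck involution, so it kills $\beta^2$ at $u=0$. Hence the pole of $\Psi$ at $t_0$ is also at most simple, with residue of the form
$$R_0=\theta_0(\chi)\zeta(\chi')+\zeta(\chi)\theta_0(\chi'),\qquad\theta_0,\zeta\in H^0(L\otimes\mathcal P_{t_0}).$$

Put $p(\chi)=\theta_0(\chi)\theta_0(-\chi)$. Since bicanonical sections vanishing on $B$ are annihilated, there is a function $\rho$ with
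$$\Psi(t;\chi,-\chi)=p(\chi)\rho(t).\tag{5}$$
If $p=0$, then (5) forces all $\theta_i$ to vanish. Then $\Psi$ has no poles and is zero. So $p\ne0$. By (5), $R_i(\chi,-\chi)=r_ip(\chi)$ for constants $r_i$ with $\sum r_i=0$.

Pass to the universal covers of $A$ and $\hat A$. Let $G(t,z)=z^{-1}+G_0(t)+O(z)$ be the Kronecker function, that is, the section of the flat bundle $z$ with a single pole of residue $1$ at $t=0$. Then $\Psi=\sum R_i\,G(t-t_i,\chi+\chi')$.

Letting $\chi'\to-\chi$ and using (5), we find that $\sum\partial_{\chi'}R_i(\chi,-\chi)$ is a constant multiple of $p$. With $h=\zeta/\theta_0$, we have $r_0=h(\chi)+h(-\chi)$, and the last condition reads
$$\sum r_i\,\theta_i'/\theta_i+h'=\text{constant},$$
where terms with $r_i=0$ are omitted. Taking residues gives $\sum r_i\operatorname{div}\theta_i=0$.

If all $r_i$ vanish, then $\theta_1=\theta_2=0$, and the elliptic function $h$ is constant and odd. Again $\Psi=0$, which is impossible. Otherwise there is a nontrivial integer relation $\sum n_i\operatorname{div}\theta_i=0$ with $\sum n_i=0$. Since $\theta_i$ is a section of $L\otimes\mathcal P_{t_i}$, this gives $\sum n_it_i=0$ in $A$. That contradicts the generality of the $t_i$.

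### 3.2 The four nodes

Subsection 2.3 now applies. By Lemma 1.3, $\sigma_0|_W\ne0$. Applying (3) to $\sigma_0^2$ shows that $\sigma_0$ vanishes at no $w_i$. By Lemma 2.1(b), the map $\xi\mapsto\xi\sigma_0$ is injective on $\{\xi\in\mathfrak T:\xi\omega=0\}$. So the period map has rank at least $2$.

Since $h^{1,1}=4$, the space $\mathrm{NS}(S)_{\mathbb Q}$ is spanned by $K$ and a fibre $F$. The period map of the transcendental lattice is dominant, so its Hodge group is $\mathrm{SO}_4$. All fibres are irreducible and nodal. In genus $2$ this would give $K^2=2\chi$, so $a=KF\ge4$.

For a curve $C$, put $k=KC$ and $x=CF/a$. Then $C^2=2xk-8x^2$. For the curve of a special pair, the equation $B^2=KB-2$ becomes $(2x-1)(k-4x-2)=0$. Since $x\ge0$ and vertical curves have $k\ge4$, there are two possibilities:

- *first kind:* $B\equiv K/2-uF/a$ with $u\ge0$;
- *second kind:* $B\equiv K/4+F/a$, with $KB=3$ and $B^2=1$.

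There are three partitions of $W$ into two pairs. By Proposition 2.4 we can choose a special pair from each. We choose one of the second kind whenever possible. The chosen pairs form a star, such as $12,13,14$, or a triangle, such as $12,13,23$.

*Step 1. A chosen curve of the first kind has $u=0$.* Let $(N',s')$ be the bundle and section of the complementary pair if that pair is ordinary. Otherwise let it be $(\mathcal O(B'),s_{B'})$; by our choice, $B'$ is of the first kind.

Suppose $u>0$. After an étale base change of $A$, we have $N'(B-K)=\mathbb U\otimes\alpha^*J^{-1}$, with $\mathbb U$ unitary flat and $\deg J\ge2$. For each $j\in H^0(J)$, Lemma 1.3 gives $j\,s_Bs'=\omega\wedge\varphi_j$. The closed forms $\varphi_j$ define flat sections of $R^1\alpha_*\mathbb U$ over the smooth locus. Two independent $j$ give nonzero flat sections with nonconstant ratio, which is absurd.

As $K\equiv2B$ is incompatible with $KB'=3$, the three chosen curves are of the same kind.

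*Step 2. Each chosen curve is integral and contains only two points of $W$.* A curve of the second kind is ample with $B^2=1$, hence integral. If $B\equiv K/2$ were a sum of two curves, both would have $k=2$ and $4x-8x^2\in\{0,-2\}$. As $x$ is rational, one of them would be vertical, which is impossible.

Moreover $K-B$ is ample. For the second kind, this holds because $x\ge3k/4$ would give $C^2<-k$. Hence $H^0(2K)$ surjects onto $H^0(\omega_B(w_i+w_j))$. Since $\omega_B$ is globally generated, a third point of $W$ on $B$ would contradict (3).

*Step 3. The curves are not of the first kind.* Put $\tau=2B-K$. The nonsplit extension of Lemma 2.3 gives $H^0(\Omega^1\otimes\tau)\ne0$. By Step 2 and (3), applied to $s_B^4$, we have $2\tau\ne0$.

For any $\tau'\neq0$, let $\mathbb V\subset H^1_{\tau'}$ be an irreducible summand for the Hodge group of the cyclic cover. The standard representation of $\mathrm{SO}_4$ does not occur in $\mathbb V\otimes\overline{\mathbb V}=\operatorname{End}\mathbb V$, whose weights lie in the root lattice. Thus $\gamma_\varphi\in\mathrm{NS}(S)_{\mathbb R}$ for every nonzero $\varphi\in\mathbb V^{1,0}$. By Lemma 1.2, it spans the isotropic line other than $\mathbb RF$. Consequently any two forms with nontrivial characters have zero wedge product.

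Lemma 1.2 now gives $m(\tau)=1$ and $m(-\tau)=0$. By Lemma 2.2, the form with character $\tau$ has isolated zeros. Any form wedging to zero with it is therefore a constant multiple of it. So $\tau$ is the same for the three curves.

By Lemma 1.3, the image of $H^0(K+\tau)$ on $W$ is one-dimensional. But the three sections $s_B^2$ vanish on different pairs of points of $W$, a contradiction.

*Step 4. The curves are not of the second kind.* First consider a triangle, with sum $T$. On $S\setminus W$, the extension class of $N_{ij}$ lies in $H^1(S\setminus W,-K)$. By Lemma 2.3, it is the coboundary of a nonzero principal part with a simple pole on $B_{ij}$. These classes depend linearly on $y_{ij}$, so they sum to zero. The principal parts therefore come from a nonzero section of $T-K$, which extends across $W$. This is impossible, since $(T-K)F=-a/4$.

Now consider a star. The three curves meet pairwise only at $w_1$, with distinct tangents. The difference of any two is trivial on the third, which is ample. Hence they are linearly equivalent.

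One of them, say $B=B_{12}$, is tangent to neither branch of the fibre at $w_1$. It has arithmetic genus $3$, and
$$\omega_B=(K-B)|_B\otimes\mathcal O_B(2B)=\mathcal O_B(3w_1+w_2).$$
The divisor of $\omega|_B$ is $w_1+w_2+R$ with $w_1\notin R$. So $R$ and $2w_1$ are distinct linearly equivalent divisors. Thus $B$ is hyperelliptic and $\omega_B=\mathcal O_B(4w_1)$. This makes $w_1$ and $w_2$ linearly equivalent, which is absurd. Theorem 3.1 follows. ∎

## 4 Surfaces with $q=2$: the twisted forms

### 4.1 The structure of the Albanese map

By Lemma 1.1, $\alpha$ is surjective. Let $d\ge2$ be its degree. Let $v_1,v_2$ be a basis of $V$ and put $\sigma_A=v_1\wedge v_2$. The trace gives splittings
$$\alpha_*\mathcal O(K)=\mathcal O_A\oplus E,\qquad H^2(S)=H^2(A)\oplus H^2_{\rm new}.$$
The summand $H^2_{\rm new}$ has Hodge numbers $(1,2,1)$, and $\sigma_0$ spans its $(2,0)$-part.

Let $Z$ be the set of nonzero $\eta\in\hat A$ with $m(\eta)>0$. For any $\eta\ne0$ with $m(\eta)>0$, Lemma 1.2 and Hopf's lemma on bilinear maps give
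$$H^0(K+\eta)=V\wedge H^0(\Omega^1\otimes\eta).\tag{6}$$

Let $\mathcal F$ be the Fourier–Mukai transform [Mu81]. Near $\eta\in Z$, with $m=m(\eta)$, the complex $\mathcal F(E)$ has the form $\mathcal O^{m+1}\to\mathcal O^m$. By Lemma 1.2, its linear part is surjective in every nonzero direction. Its maximal minors therefore generate $\mathfrak m_\eta^m$, and
$$\mathcal F(E)^\vee=L\otimes I,\qquad I=\prod_{\eta\in Z}\mathfrak m_\eta^{m(\eta)}.\tag{7}$$

Let $\ell$ be the colength of $I$ and put $\delta=\chi(L)$. Comparing Chern characters gives $\delta=d-1+\ell$ and $c_1(E)^2=2\delta$. In particular $L$ is ample, and so is the class $\alpha_*K=2c_1(E)$. The component of $K$ in $H^2_{\rm new}$ satisfies
$$K_{\rm new}^2=8-8\delta/d=8(1-\ell)/d.\tag{8}$$
The index theorem shows that $Z\ne\emptyset$.

By (7), $E$ is indecomposable. An intermediate field would split $E$ by the trace, so **there is no field strictly between $\mathbb C(A)$ and $\mathbb C(S)$**.

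If $\omega\ne0$ has nontrivial character, then $\gamma_\omega$ has nonzero new component. Otherwise it would come from a degenerate semipositive class on $A$, and so $\gamma_\omega\gamma_v=0$ for some $v\ne0$, contrary to Lemma 1.2.

We shall rule out two situations:

- **(F)** the base of the family is a curve, and $A$ is constant;
- **(G)** the base is a threefold which dominates a moduli space of polarized abelian surfaces.

In case (G), $A$ is simple, with Picard number $1$ and Hodge group $\mathrm{Sp}_4$. Contraction identifies $\mathfrak T$ with the symmetric maps $V\to H^1(\mathcal O)$.

**Proposition 4.1.** *In both situations, the following holds for every $\eta\in Z$.*

**(a)** *$m(\eta)=m(-\eta)\le2$, and $m(\eta)=1$ in case* (G).

**(b)** *$\alpha_*(\omega\wedge\omega')=0$ for forms $\omega,\omega'$ with characters $\eta,-\eta$.*

**(c)** *The cup product $H^1(A)\otimes H^1_\eta\to H^2_\eta$ is surjective.*

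### 4.2 Proof of Proposition 4.1 in case (F)

Write $H^1_\eta=\bigoplus\mathbb V_i^{\oplus n_i}$, where the $\mathbb V_i$ are distinct irreducible complex variations of Hodge structure [De87]. Put $p_i=h^{1,0}(\mathbb V_i)$ and $m=m(\eta)$. Since $H^1(A)$ is constant, cup product respects isotypic components. Hopf's lemma gives
$$\sum p_i(n_i+1)\le m+1=\sum p_in_i+1 .$$
So exactly one summand $\mathbb V$ has $p_i\ne0$. It has $p_i=1$ and multiplicity $m$.

*We claim that $\mathbb V$ does not have rank one.* Suppose it does. Over a disc with coordinate $t$, the twisted forms $\omega$ extend to closed holomorphic twisted forms $\tilde\omega$ on the total space. So do $v_1,v_2$. Write $\tilde v_1\wedge\tilde v_2\wedge\tilde\omega=dt\wedge\psi(\omega)$, with $\psi(\omega)\in H^0(K+\eta)$.

We show that $\psi(\omega)\in V\wedge\omega$. For $m=1$ this is (6). In general, Kronecker's normal form for pencils identifies the product in (6) with multiplication $V\otimes S^{m-1}V\to S^mV$. For $P\in S^{m-2}V$, the form
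$$\tilde v_1\wedge\widetilde{v_2P}-\tilde v_2\wedge\widetilde{v_1P}$$
restricts to zero on the fibre, so along the fibre it is divisible by $dt$. Wedging with $\tilde v_1$ shows that $v_1$ divides $\psi(v_1P)$. This holds for any basis of $V$. Hence $\omega$ divides $\psi(\omega)$ when $\omega$ is squarefree, and by continuity always.

Fix $\tilde\omega\ne0$. After translating the Albanese maps by a suitable function of $t$, we get $\tilde v_1\wedge\tilde v_2\wedge\tilde\omega=0$. Locally $\tilde\omega=f_1\tilde v_1+f_2\tilde v_2$. Closedness shows that the $f_i$, as germs on $A$, are independent of $t$.

After trivializing $\eta$ rationally on $A$, the $f_i$ generate a fixed extension of $\mathbb C(A)$ inside every $\mathbb C(S_t)$. It is nontrivial because $H^0(\Omega^1_A\otimes\eta)=0$. By Subsection 4.1 it equals $\mathbb C(S_t)$. So the family is trivial, which proves the claim.

Applying the same reasoning to $H^1_{-\eta}=\overline{H^1_\eta}$, we find that $H^1_\eta=\mathbb V^{\oplus m}$, where $\mathbb V$ has Hodge numbers $(1,1)$. Thus $m(-\eta)=m$. An invariant map from $\mathbb V\otimes\overline{\mathbb V}$ to the constant space $H^2(A)$ factors through the trace, which has type $(1,1)$. This proves (b).

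The products $\omega\wedge\omega'$ therefore lie in the line $\mathbb C\sigma_0$. By Lemma 1.2, we get $m=1$ if $\eta\ne-\eta$, and $m\le2$ otherwise. This proves (a).

The image in (c) has the form $\mathbb V\otimes M_0$ with $M_0$ constant. By (6) for $\pm\eta$, both Hodge numbers of $M_0$ equal $m+1$. So the image has dimension $4m+4=\dim H^2_\eta$. ∎

### 4.3 Proof of Proposition 4.1 in case (G)

*Step 1. We have $m(\eta)=1$, and* (b) *holds.* Put $H=H^1(A,\mathbb C)$. The Hodge Lie algebra of the cyclic cover has an ideal $\mathfrak{sp}_4$ acting in the standard way on $H$. Since there are only two Hodge types,
$$H^1_\eta=(H\otimes N)\oplus H',$$
where $\mathfrak{sp}_4$ acts trivially on $N$ and $H'$, and $N$ has type $(0,0)$.

The kernel of $H\otimes H^1_\eta\to H^2_\eta$ is stable under $\mathfrak{sp}_4$ and under the Hodge decomposition. By Lemma 1.2, it contains no nonzero tensor $v\otimes e$ with $v\in V$ and $e$ of pure type. It is therefore contained in $\Lambda^2H\otimes N$.

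Suppose $N\ne0$. Then $m(\eta)\ge2$, so the kernel has a nonzero $(2,0)$-part. This gives an equivariant embedding $\phi\colon H\to H^1_\eta$ with $v_1\wedge\phi v_2=v_2\wedge\phi v_1$. Let $\phi'\colon H\to H^1_{-\eta}$ be its conjugate.

The irreducible module $S^2H$ does not occur in $H^2(S)$, so $\phi v\wedge\phi'v=0$ for $v\in V$. By Lemma 1.2, $\eta=-\eta$. The five-dimensional summand of $\Lambda^2H$ occurs only once in $H^2(S)$. Hence $\phi v_1\wedge\phi v_2=c\,\sigma_A$, and $c\ne0$ by Lemma 1.2.

For $\lambda^2=-1/c$ we obtain $(v_1+\lambda\phi v_1)\wedge(v_2+\lambda\phi v_2)=0$. So the double cover, which has $\chi=2$, carries two distinct fibrations exchanged by the deck involution. Their base genus $b$ and fibre genus $g$ satisfy $g\ge b\ge2$ and $(g-1)(b-1)\le2$. If $g=2$, the cover is birational to a product with $\chi=1$. If $g=3$, it is a fibre bundle by [Be82], and $S$ is isogenous to a product. Both are impossible.

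Hence $N=0$ and the cup product is injective. Then $2m(\eta)\le m(\eta)+1$. The class in (b) is $\mathfrak{sp}_4$-invariant of type $(2,0)$, hence zero. Once we know that $m(-\eta)=1$, part (c) follows by counting dimensions.

*Step 2. We have $m(-\eta)\ne0$.* Suppose not. By Lemma 2.2, Subsection 2.3 applies to the form $\omega$ with character $\eta$.

The class $\gamma_\omega$ is flat along the family, and its new component is nonzero. So $\xi\mapsto\xi\sigma_0$ has rank at most $1$ on $\mathfrak T$. By (6), all sections of $K+\eta$ vanish on $W$. Lemma 2.1(b) then shows that $\sigma_0|_W$ is supported on at most one point. It is nonzero by Lemma 1.3; say its support is $w_4$.

Since $\int\xi\sigma_A\wedge\xi\sigma_0=0$, Lemma 2.1(c) gives $\sigma_A(w_4)=0$. The form $\int(\xi\sigma_A)^2$ is a nonzero multiple of the determinant of $\xi\colon V\to H^1(\mathcal O)$, so it is nondegenerate on $\mathfrak T$. By Lemma 2.1(c) it equals $\sum_{i\le3}c_iy_i^2$, and all $c_i$ must be nonzero.

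The three sums $c_i+c_j$ cannot all vanish. After renumbering, both $\xi_{12}$ and $\xi_{34}$ map $V$ onto $H^1(\mathcal O)$. If either pair is special, with curve $B$, then (4) gives
$$s_B\cup H^1(\mathcal O)=0,\qquad\text{hence}\qquad h^0(\mathcal O_B(B))\ge2 .$$

This excludes $KB\le3$. Indeed, if $B$ is integral, then $\mathcal O_B(B)$ has degree at most $1$ and so $h^0\le1$. Otherwise $B^2\ge0$, so some component $C$ is not contracted by $\alpha$, and it has geometric genus at least $2$. This forces $B=C+\Gamma$ with $C^2=0$, $\Gamma^2=-1$ and $C\Gamma=1$. Again $h^0\le1$.

So each of the two pairs is ordinary or has $B\equiv K/2$. By Proposition 2.4, one of them is special. Its nonzero extension class is $\bar\varphi$, where $\varphi$ is a holomorphic form with character $\tau=2B-K-\eta$. We have $s_B\cup\bar\varphi=0$.

Suppose $\omega\wedge\varphi\ne0$. Note that $\eta+\tau\ne0$, because $m(-\eta)=0$. The section $s_B^2\in H^0(K+\eta+\tau)$ is killed by $H^1(\mathcal O)$. If $m(\eta+\tau)>0$, then (6) would give it norm zero. So $h^0(K+\eta+\tau)=1$, and $s_B^2$ is proportional to $\omega\wedge\varphi$. As it is killed by $\bar\varphi$, it again has norm zero, a contradiction.

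Thus $\varphi$ is proportional to $\omega$. Let $s'$ be the section of the other pair, or the equation of its curve if that pair is special. Lemma 1.3 gives $s_Bs'=\omega\wedge\varphi'$ for a form $\varphi'$ with unitary coefficients. This section is killed by $\bar\omega$, so it has norm zero. This is the final contradiction. ∎

**Corollary 4.2.** *In cases* (F) *and* (G), *the map $\alpha$ is finite and $d\ge3$. If $\xi\in\mathfrak T$ and $(\xi\sigma_0)^2=0$, then $\xi\sigma_0=0$.*

*Proof.* Take $\eta\in Z$. A contracted curve has a class in $H^2_\eta$ whose restriction to the curve is nonzero. This contradicts (c). A smooth finite double cover of $A$ has $K^2=4\chi$, so $d\ge3$.

The negative definite plane $H^{1,1}_{\rm new}$ contains a nonzero rational class. If $\ell\ge2$, take $K_{\rm new}$, using (8). If $\ell=1$, then $\eta=-\eta$ and $\gamma_\omega$ is proportional to a rational class; take its new component. Since $\xi\sigma_0$ is orthogonal to this class, it lies on an anisotropic line. ∎

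## 5 Surfaces with $q=2$: the involution

We remain in case (F) or (G). Choose the origin of $A$ so that $L$ is symmetric. By Proposition 4.1 the ideal $I$ is symmetric, so (7) gives an involution $j$ of the vector bundle $E$ covering $-1$.

### 5.1 Symmetry of the monodromy

Write $\alpha_*\mathcal O_S=\mathcal O_A\oplus E^\vee$. The bundle $E^\vee$ carries the trace form $c(a,b)=\operatorname{tr}(ab)$. Outside the branch curve it also carries a flat connection $\nabla$.

**Proposition 5.1.** *The involution $j$ preserves $c$ and $\nabla$.*

*Proof.* As in [CH06], the inclusion $L\otimes I\subset L$ gives a $j$-equivariant sequence
$$0\to U\to\bar E\to E\to0,\qquad\mathcal F(\bar E)=L^{-1}.$$
Here $\bar E$ is ample and semihomogeneous of rank $\delta$. The bundle $U$ is homogeneous and corresponds to the dual of the finite length module $\mathcal O/I$.

On $\bar E\otimes\bar E$, compose $j$ with transposition. This involution has trace $\delta$ on the fibre over each of the sixteen fixed points. Its holomorphic Lefschetz number is $4\delta=h^0(\bar E\otimes\bar E)$, and higher cohomology vanishes. Therefore **$j$ acts on $H^0(\bar E\otimes\bar E)$ as transposition**.

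Since $U\otimes\bar E$ has no higher cohomology, the obstruction to lifting $b\in H^0(E\otimes E)$ to $\bar E\otimes\bar E$ lies in $H^2(U\otimes U)=\operatorname{Hom}(U\otimes U,\mathcal O)^\vee$. It is the product of $b$ with two copies of the extension class.

Every homomorphism $U\otimes U\to\mathcal O$ factors through the semisimple quotients of the two factors. This is clear for the summands with $m=1$. For $m=2$, the module has a basis $u_1,u_2,s$ with $x_iu_k=\delta_{ik}s$. The images of the operators $x_i\otimes1+1\otimes x_i$ then span all tensors having a factor $s$. Consequently $b$ lifts, and so satisfies $j^*b=b^t$, provided that it induces zero on all the pairings
$$H^1(E^\vee\otimes\eta)\times H^1(E^\vee(-\eta))\to H^2(\mathcal O_A).$$
For $c$, this condition is the conjugate of Proposition 4.1(b). Hence $j^*c=c$.

Now put $D(a,b)=\operatorname{tr}(a\,db)\in\Omega^1_A$. This operator has symbol $c$ and satisfies $D+D^t=dc$. Thus $b=D-j^*D$ is an alternating section of $E\otimes E\otimes V$.

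The operator $D$ induces zero on the analogous pairings, because $d\colon H^1(S,\eta)\to H^1(S,\Omega^1\otimes\eta)$ vanishes by Hodge theory. So the preceding argument applies to $b$. As $-1$ acts on $V$ by $-1$, it gives $j^*b=-b^t=b$. By definition $j^*b=-b$. Hence $b=0$, and $j$ preserves $\nabla$. ∎

### 5.2 The zeros of a general form

Let $v\in V$ be general. Its zero scheme $W$ is finite, because $\alpha$ is finite. In both situations there is a nonzero $\xi\in\mathfrak T$ with $\xi v=0$. The associated function $y$ is locally constant, but not constant.

**Proposition 5.2.** *The map $-1$ lifts to an involution $\iota$ of $S$. The scheme $W$ consists of four distinct points $s_1,\iota s_1,s_2,\iota s_2$, and it moves with $v$. We can normalize $y$ to be odd, and $\xi\sigma_0\ne0$.*

*Proof.* Write $\alpha_*\Omega^1_S=\Omega^1_A\oplus M$. In codimension one, $M$ is generated by $E^\vee\otimes\Omega^1_A$ and $\nabla E^\vee$. Hence $j$ acts on $M$, and on $\alpha_*(K|_W)=E/(v\wedge M)$.

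It follows that $X=\alpha(W)$ is symmetric, with multiplicities. So is the image in $A$ of the support of $\sigma_0|_W$, which is nonempty by Lemma 1.3. In Lemma 2.1(d), take the primitive of $v$ vanishing at the origin. Then $y$ is an odd function on $X$.

Suppose $X=\{\pm x\}$. Then $y^2$ is constant, so $(\xi\sigma_0)^2=0$ by Lemma 2.1(a),(c). Corollary 4.2 gives $\xi\sigma_0=0$. By Lemma 2.1(b), $y$ is constant on the support of $\sigma_0|_W$. This is impossible, since $y$ is odd and nonzero.

Thus $X$ has at least three points. All multiplicities are at most $2$, and only a $2$-torsion point can have multiplicity $2$.

Suppose that no point of $W$ moves with $v$. Then every form in $V$ vanishes on the scheme $W$. At a double point this holds because the Hessians of their primitives all have rank at most one, and so are multiples of a single square. For $\eta\in Z$, equation (6) then shows that all of $H^0(K+\eta)$ vanishes on $W$. But by Lemma 1.3, the subspace vanishing on $W$ has dimension $m(\eta)$.

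So some point of $X$ moves, and it has multiplicity one. It traces a branch component whose local monodromy is a transposition. The monodromy group is primitive, hence equals $\mathfrak S_d$.

By Proposition 5.1, the covers $\alpha$ and $-\alpha$ have isomorphic standard representations. Their monodromies thus differ by an automorphism of $\mathfrak S_d$ preserving transpositions, which is inner. So $-1$ lifts to an automorphism $\iota$. As $d\ge3$, there are no deck transformations, and $\iota^2=1$.

The fixed points of $\iota$ are isolated, and a primitive of $v$ is odd there. A fixed zero of $v$ would therefore have multiplicity at least $4$. Hence $\iota$ acts freely on $W$, which has the stated form.

Finally, suppose $\xi\sigma_0=0$. The points $s_i$ and $\iota s_i$ contribute equally to $\operatorname{res}(\sigma_0^2)=0$, so $\sigma_0$ is nonzero at all four points. Lemma 2.1(b) would make $y$ constant. ∎

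### 5.3 The end of the proof

**Theorem 5.3.** *Neither* (F) *nor* (G) *occurs.*

*Proof in case* (F). The section $\sigma_\chi\sigma_{-\chi}$ is an eigenvector of $\iota$. By continuity at $\chi=0$, it is invariant. Lemma 2.1(a),(c) gives, for $i=1,2$,
$$\int\xi\sigma_\chi\wedge\xi\sigma_{-\chi}=a_i\,\big(y(s_1)^2-y(s_2)^2\big)\,\theta_{s_i}(\chi)\,\theta_{s_i}(-\chi),$$
with $a_i\ne0$ independent of $\chi$.

The left side is independent of $v$. It is nonzero at $\chi=0$, by Corollary 4.2 and Proposition 5.2. So there are only finitely many possibilities for the divisors of the $\theta_{s_i}$. Their linear equivalence classes determine the points $\alpha(s_i)$. Hence $W$ does not move, a contradiction.

*Proof in case* (G). Let $\iota^*\sigma_0=\epsilon\sigma_0$, and let $e$ be the trace of $\iota$ on $H^{1,1}_{\rm new}$. The holomorphic and topological Lefschetz formulas count the fixed points as $16+4\epsilon$ and $16+2\epsilon+e$. Thus $e=2\epsilon$, and $\iota$ acts on $H^2_{\rm new}$ as the scalar $\epsilon$.

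*Every $\eta\in Z$ has order $2$.* Otherwise $\omega\wedge\iota^*\omega$ is a nonzero anti-invariant section of $K$, so $\epsilon=-1$. But then $\ell\ge2$, so $K_{\rm new}$ is a nonzero invariant class.

*We have $\ell\le2$.* Since $\xi\sigma_0\ne0$, the Picard number of $S$ is at most $2$. Each $\eta\in Z$ gives an isotropic class $\gamma_\omega\in\mathrm{NS}(S)_{\mathbb R}$. It therefore suffices to exclude $\omega\wedge\omega'=0$ for distinct characters $\eta,\eta'\in Z$.

In that event, both forms come from one fibration over $\mathbb P^1$, and the characters correspond to two distinct sets of four fibres of even multiplicity. By Lemma 1.1, there are exactly five multiple fibres and the genus is $3$. The involution preserves both sets, so it fixes at least three points of $\mathbb P^1$. It therefore preserves the general fibre, on which it acts freely. That fibre has only one anti-invariant form up to scale. But $V$ restricts injectively to it, because $A$ is simple. This is a contradiction.

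*We have $d-1\le\ell$.* The bundle $M$ is self-dual, with $\operatorname{ch}M=(2d-2,0,-2)$. Let $\mathcal R^i$ be the cohomology sheaves of $\mathcal F(M)$. Then $\mathcal R^0=0$, and $\mathcal R^1$ is locally free of rank $2$ outside $Z$.

Near a point of $Z$, the complex has the form $\mathcal O\to\mathcal O^4\to\mathcal O$. By Lemma 1.2 and duality, the entries of each map generate the maximal ideal. So locally $\mathcal R^2=\mathbb C$, and $\mathcal R^1$ is either free or isomorphic to $\mathcal O\oplus\mathfrak m$. For $\mathcal H=(\mathcal R^1)^{\vee\vee}$, this gives
$$\operatorname{ch}_2\mathcal H\le2\ell-2(d-1).$$

The pairing $(a,b)\mapsto\int a\wedge\iota^*b$ is symmetric and nondegenerate outside $Z$, and hence on all of $\mathcal H$. On an étale cover of degree at most $2$, the bundle $\mathcal H$ therefore splits as $J\oplus J^{-1}$. That cover has Picard number $1$, so $J^2\ge0$. Hence $\operatorname{ch}_2\mathcal H\ge0$, as required.

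It follows that $d=3$, $\ell=2$ and $\delta=4$. Then $c_1(E)^2=8$, and $\chi(E)=1$ gives $c_2(E)=3$. The formula for smooth triple covers [Mir85] yields $K^2=2c_1(E)^2-3c_2(E)=7$, a contradiction. ∎

*Proof of the Main Theorem.* No member of $\mathcal M$ is isogenous to a product [Ca00], so $q\le2$. For $q=1$, apply Theorem 3.1.

Let $q=2$. A positive-dimensional fibre of the map in (II) would give situation (F). This proves (II). If $\dim\mathcal M\ge3$, then (II) shows that $\mathcal M$ is a threefold dominating a moduli space of polarized abelian surfaces. This is situation (G), so (I) follows. ∎

### 5.4 Concluding remarks

**Remark 5.4.** The analogue of (II) fails for $p_g=q=2$ and $K^2=4,5,6$. In each case there is a four-dimensional family with surjective Albanese map, see [AC]. It also fails for the four-dimensional unmixed family of bidisk quotients in [Pe11].

**Remark 5.5.** The argument starts from a holomorphic one-form. It leaves open whether a fake quadric with at least three moduli must be isogenous to a product.

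## References

[AC] M. Alessandro, F. Catanese, *On the components of the Main Stream of the moduli space of surfaces of general type with $p_g=q=2$*, arXiv:2212.14872.

[Ar71] S. Arakelov, *Families of algebraic curves with fixed degeneracies*, Izv. Akad. Nauk SSSR 35 (1971).

[Be82] A. Beauville, *L'inégalité $p_g\ge2q-4$ pour les surfaces de type général*, Bull. Soc. Math. France 110 (1982).

[CP09] G. Carnovale, F. Polizzi, *The classification of surfaces with $p_g=q=1$ isogenous to a product of curves*, Adv. Geom. 9 (2009).

[Ca00] F. Catanese, *Fibred surfaces, varieties isogenous to a product and related moduli spaces*, Amer. J. Math. 122 (2000).

[CF09] F. Catanese, M. Franciosi, *On varieties whose universal cover is a product of curves*, arXiv:0812.4317.

[CH06] J. A. Chen, C. Hacon, *A surface of general type with $p_g=q=2$ and $K^2=5$*, Pacific J. Math. 223 (2006).

[CoP95] A. Collino, G. P. Pirola, *The Griffiths infinitesimal invariant for a curve in its Jacobian*, Duke Math. J. 78 (1995).

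[De87] P. Deligne, *Un théorème de finitude pour la monodromie*, Progr. Math. 67 (1987).

[Do85] S. Donaldson, *Anti self-dual Yang–Mills connections over complex algebraic surfaces and stable vector bundles*, Proc. London Math. Soc. 50 (1985).

[DJZ] J. Du, Z. Jiang, G. Zhang, *Cohomological rank functions and surfaces of general type with $p_g=q=2$*, arXiv:2309.05097.

[Fu78] T. Fujita, *The sheaf of relative canonical forms of a Kähler fiber space over a curve*, Proc. Japan Acad. 54 (1978).

[GL87] M. Green, R. Lazarsfeld, *Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville*, Invent. Math. 90 (1987).

[GH78] P. Griffiths, J. Harris, *Residues and zero-cycles on algebraic varieties*, Ann. of Math. 108 (1978).

[HP02] C. Hacon, R. Pardini, *Surfaces with $p_g=q=3$*, Trans. Amer. Math. Soc. 354 (2002).

[Mir85] R. Miranda, *Triple covers in algebraic geometry*, Amer. J. Math. 107 (1985).

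[Miy84] Y. Miyaoka, *The maximal number of quotient singularities on surfaces with given numerical invariants*, Math. Ann. 268 (1984).

[Mu81] S. Mukai, *Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves*, Nagoya Math. J. 81 (1981).

[Pe11] M. Penegini, *The classification of isotrivially fibred surfaces with $p_g=q=2$*, Collect. Math. 62 (2011).

[Pi02] G. P. Pirola, *Surfaces with $p_g=q=3$*, Manuscripta Math. 108 (2002).

[PZ03] G. P. Pirola, F. Zucconi, *Variations of the Albanese morphisms*, J. Algebraic Geom. 12 (2003).

[Pol08] F. Polizzi, *On surfaces of general type with $p_g=q=1$ isogenous to a product of curves*, Comm. Algebra 36 (2008).

[PRR] F. Polizzi, C. Rito, X. Roulleau, *A pair of rigid surfaces with $p_g=q=2$ and $K^2=8$ whose universal cover is not the bidisk*, arXiv:1703.10646.

[Re88] I. Reider, *Vector bundles of rank 2 and linear systems on algebraic surfaces*, Ann. of Math. 127 (1988).

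[Re05] I. Reider, *Geography and the number of moduli of surfaces of general type*, Asian J. Math. 9 (2005).

[Se96] F. Serrano, *Isotrivial fibred surfaces*, Ann. Mat. Pura Appl. 171 (1996).

[Si93] C. Simpson, *Subspaces of moduli spaces of rank one local systems*, Ann. Sci. École Norm. Sup. 26 (1993).

[Sz] Z. Szabó, *A fake quadric that is not a bidisk quotient*, arXiv:2611.33669.
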